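# A short proof of the Li–Liu–Wang theorems for the time-space fractional Keller–Segel equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu and Wang proved local existence, global existence for small critical data, nonnegativity and finite-time blow-up for the Keller–Segel equation with a Caputo derivative and fractional diffusion. We give a short proof of all four theorems, for all their parameters and solution classes. It needs no special-function asymptotics, no regularity theory for mild solutions, no energy estimates and no theory of fractional ODEs.

## 1. Statement and background

Fix $n\ge2$, $0<\beta<1$, $1<\alpha\le2$, $1<\gamma\le n$ and $\kappa=s_{n,\gamma}>0$. With $A=(-\Delta)^{\alpha/2}$, consider on $\mathbb R^n$
$$
{}^c_0D_t^\beta\rho+A\rho+\nabla\cdot(\rho\,B\rho)=0,\qquad \rho(0)=\rho_0,\qquad
Bv(x)=-\kappa\int\frac{x-y}{|x-y|^{n-\gamma+2}}\,v(y)\,dy .
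$$
Define kernels $P,Y$ through the Mittag-Leffler functions by
$$
\widehat P(t,\xi)=E_\beta(-t^\beta|\xi|^\alpha),\qquad \widehat Y(t,\xi)=t^{\beta-1}E_{\beta,\beta}(-t^\beta|\xi|^\alpha).
$$
For a vector field $b$, put
$$
Su_0(t)=P(t)*u_0,\qquad K_bu(t)=\sum_{i=1}^n\int_0^t\partial_iY(t-s)*(b_iu)(s)\,ds .
$$
As in [LLW], a *solution* is a mild solution:
$$
\rho+K_{B\rho}\,\rho=S\rho_0. \tag{1}
$$
Set
$$
p_c=\frac n{\alpha+\gamma-2},\qquad d=n+2-\alpha-\gamma\ge0 .
$$
Call $p$ *admissible* if $p_c<p<\infty$ and $p\ge\frac{2n}{n+\gamma-1}$. Let $W$ be the space with norm $\|v\|_W=\|(1+|x|)^{n+\alpha}v\|_\infty$.

**Theorem.**

**(A) Local existence.** Let $p$ be admissible and $X=L^1\cap L^p$. If $p<\frac n{\gamma-1}$, one may also take $X=L^p$. For each $\rho_0\in X$ there are $T_b\in(0,\infty]$ and a solution $\rho\in C([0,T_b);X)$. Every solution in a space $C([0,T];X)$ is a restriction of $\rho$. If $T_b<\infty$, then $\limsup_{t\uparrow T_b}\|\rho(t)\|_X=\infty$.

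**(B) Small critical data.** Let $p>p_c$ and $\frac n{n-\alpha+1}\le p<\frac n{\gamma-1}$, and put $\sigma=\frac{n\beta}\alpha(\frac1{p_c}-\frac1p)$. There is $\delta>0$ such that every $\rho_0$ with $\|\rho_0\|_{p_c}\le\delta$ has a global solution with $\|\rho(t)\|_{p_c}\le2\|\rho_0\|_{p_c}$. For each $T<\infty$, it belongs to, and is the only solution in,
$$
X_T=\Big\{v\in C([0,T];L^{p_c})\cap C((0,T];L^p):\ \sup_{0<t\le T}t^\sigma\|v(t)\|_p<\infty\Big\}.
$$

**(C) Sign and mass.** The solutions in (A) and (B) have the following properties on their whole interval of existence. If $\rho_0\ge0$, then $\rho\ge0$. If $\rho_0$ also lies in $L^1$, with any sign, then $\rho$ is continuous in $L^1$, and
$$
\int\rho(t)=\int\rho_0,\qquad \|\rho(t)\|_1\le\|\rho_0\|_1 .
$$
In particular, when both choices of $X$ in (A) apply, they give the same $\rho$ and $T_b$.

**(D) Weighted data.** If $\rho_0\in W$, the solution in (A) belongs to $L^\infty(0,T;W)\cap C([0,T];L^q)$ for all $T<T_b$ and $1\le q<\infty$. Every solution in a space $L^\infty(0,T;W)$ is a restriction of it. If $T_b<\infty$, then $\limsup_{t\uparrow T_b}\|\rho(t)\|_W=\infty$.

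**(E) Blow-up.** There is $M^*=M^*(n,\alpha,\gamma,\kappa)>0$ with the following property. Let $0\le\rho_0\in L^1\cap L^p$ with $p$ admissible. Suppose that $M=\int\rho_0>0$ and that $I_\nu=\int|x|^\nu\rho_0<\infty$ for some $\nu\ge1$. Then $T_b<\infty$ in each of these cases:

- (i) $\alpha=2$, $\gamma=n$ and $M>2n/\kappa$;
- (ii) $M>M^*$ and $I_\nu<M^*$;
- (iii) $d>0$ and $I_\nu/M\le(M/M^*)^{\nu/d}$.

### Previous results

Apart from the small improvements listed below, this theorem is due to Li, Liu and Wang [LLW]. It contains their four main theorems (4.1, 4.2, 5.1 and 6.1) and the supporting Theorems 4.3–4.5 to which those refer. Their Theorem 4.2 has a further upper bound on $p$. That bound says $2\sigma<1$, which turns out to be automatic. Part (E) gives their Theorem 6.1 with $\delta=M^*$, so that their constant $\chi=\delta(M^*)^{-1-\nu/d}$ equals $(M^*)^{-\nu/d}$.

For $\beta=1$, existence and blow-up go back to Biler and Karch [BK]. Lafleche and Salem [LS] treat even solutions with moments of lower order.

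To my knowledge, [LLW] contains the only proof of the whole statement. It derives kernel estimates from the Fox $H$-function asymptotics of [KSZ]. It proves nonnegativity by a truncated equation, an imported time-regularity argument, a Sobolev bootstrap and an energy inequality. Its $L^1$ results use further iterations and comparison theorems for fractional ODEs. Later work on related systems shortens the first of these steps by subordination with the Mainardi function; see [JW]. For a related one-dimensional equation, the recent proof of sign preservation in [Ig] still begins with a time-regularity theorem.

### What is new

1. **Sign and mass come from one linear statement** (Proposition 3). We freeze the drift and regard the initial value as the source term $t^{-\beta}\rho_0/\Gamma(1-\beta)$. Approximating this source by test functions in space-time removes the singularity at $t=0$. The approximate solutions are then $C^2$ by construction, and it suffices to look at a minimum point. Fatou's lemma gives the $L^1$ theory. This is the main simplification.
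2. **All three blow-up criteria come from one inequality**, (13), obtained from one convex test function of linear growth.
3. **All kernel estimates come from one pointwise bound**, (4), which follows in a few lines from complete monotonicity. This includes the weighted estimates.

The proof also gives slightly more than [LLW]. A first moment suffices for blow-up, with constants independent of $\nu$. The bound $\|\rho(t)\|_1\le\|\rho_0\|_1$ holds for signed data. The weighted and unweighted lifespans coincide.

The individual devices are classical: Gaussian mixtures [Sc], exponentially weighted norms [Bi], time-weighted spaces [Ka], the sign of a fractional derivative at an extremum [Lu], and the moment method [Na, BK]. The Hölder–Young estimates and the splitting of the weight in (D) are as in [BK, LLW].

### Tools

Besides basic real analysis and the contraction principle, we use three classical facts.

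**(F1)** The Hardy–Littlewood–Sobolev inequality [St, Ch. V]: if $1<r<m<\infty$ and $\frac nm=\frac nr-(\gamma-1)$, then $\||x|^{\gamma-1-n}*v\|_m\le C\|v\|_r$. In particular $\|Bv\|_m\le C\|v\|_r$.

**(F2)** The function $z\mapsto E_\beta(-z)$ is completely monotone [Po]. If $f$ is completely monotone, so is $f(z^a)$ for $0<a\le1$. A bounded completely monotone function is the Laplace transform of a finite positive measure on $[0,\infty)$ [Fe, XIII.4].

**(F3)** For $\alpha<2$ there is $c>0$ such that [DPV, §3]
$$
A\psi(x)=c\int\frac{2\psi(x)-\psi(x+y)-\psi(x-y)}{|y|^{n+\alpha}}\,dy .
$$
We use this formula for all $\psi\in C^2$ with bounded first and second derivatives. The numerator is then $O(\min(|y|,|y|^2))$, so $A\psi$ is bounded because $\alpha>1$. At a global minimum of $\psi$ we have $A\psi\le0$. Both conclusions also hold for $\alpha=2$.

We write $q'$ for the conjugate exponent of $q$, and $C_T$ for constants that may depend on a finite time $T$.

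## 2. The kernels

For $a>0$ put
$$
g_a(t)=\frac{t^{a-1}}{\Gamma(a)},\qquad J^af(t)=\int_0^tg_a(t-s)f(s)\,ds,
$$
so that $J^ag_c=g_{a+c}$. The Mittag-Leffler series read $\widehat P=\sum_{k\ge0}(-|\xi|^\alpha)^kg_{k\beta+1}$ and $\widehat Y=\sum_{k\ge0}(-|\xi|^\alpha)^kg_{k\beta+\beta}$. Hence
$$
P=J^{1-\beta}Y,\qquad (1+|\xi|^\alpha J^\beta)\widehat P=1,\qquad (1+|\xi|^\alpha J^\beta)\widehat Y=g_\beta. \tag{2}
$$

**Lemma 1.** We have $0\le Y(t)\in W^{1,1}(\mathbb R^n)$ and $\int Y(t)=g_\beta(t)$. For $j\in\{0,1\}$ and $j+n/r'<\alpha$,
$$
\|\nabla^jY(t)\|_r=Ct^{\beta-1-\frac\beta\alpha(j+\frac n{r'})},\qquad
|x|^{n+\alpha}|\nabla^jY(t,x)|\le Ct^\beta\|\nabla^jY(t)\|_1. \tag{3}
$$

*Proof.* By (F2), the function $f(z)=E_{\beta,\beta}(-z)=-\beta\frac d{dz}E_\beta(-z)$ is completely monotone and integrable on $[0,\infty)$. Also $f(s^{\alpha/2})=\int e^{-s\tau}\mu(d\tau)$ for a finite positive measure $\mu$. Tonelli's theorem and the convexity of $f$ give
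$$
\Gamma(\tfrac\alpha2)\int\tau^{-\alpha/2}\mu(d\tau)=\int_0^\infty s^{\frac\alpha2-1}f(s^{\alpha/2})\,ds<\infty,
\qquad
\int(1-e^{-s\tau})\,\mu(d\tau)\le|f'(0)|\,s^{\alpha/2}.
$$
In particular $\mu(\{0\})=0$. Thus $Y(1)=\int G_\tau\,\mu(d\tau)\ge0$, where $G_\tau(x)=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}$.

Put $z=|x|^2/\tau$. Since $n\ge\alpha$,
$$
|x|^{n+j}|\nabla^jG_\tau(x)|=Cz^{\frac n2+j}e^{-z/4}\le C\min\big(z^{\alpha/2},\,1-e^{-1/z}\big).
$$
Integrating against $\mu$ gives
$$
\int|\nabla^jG_\tau(x)|\,\mu(d\tau)\le C|x|^{-n-j}\min\big(|x|^\alpha,|x|^{-\alpha}\big). \tag{4}
$$
The right side is at most $C|x|^{-n-\alpha}$. It lies in $L^r$ when $j+n/r'<\alpha$, and in particular in $L^1$. So $Y(1)\in W^{1,1}$ and (3) holds at $t=1$. The scaling
$$
Y(t,x)=t^{\beta-1-n\beta/\alpha}\,Y(1,t^{-\beta/\alpha}x)
$$
gives (3) for all $t$. Finally $\int Y(t)=\widehat Y(t,0)=g_\beta(t)$. ∎

By (2), $P(t)$ is a probability density. By scaling, $Su_0(t)=\int P(1,y)\,u_0(\cdot-t^{\beta/\alpha}y)\,dy$. Therefore, for $u_0\in L^q$ with $1\le q<\infty$, we have $Su_0\in C([0,\infty);L^q)$ and $\|Su_0(t)\|_q\le\|u_0\|_q$.

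## 3. The equation with a given drift

Fix $m$ with $\frac n{\alpha-1}<m<\infty$, and put
$$
\sigma=\frac\beta\alpha\Big(\alpha-1-\frac nm\Big),\qquad\text{so that}\quad 0<\sigma<\frac\beta2<\frac12 .
$$
By (3), $\|\nabla Y(t)\|_{m'}=Ct^{\sigma-1}$, and $\|\nabla Y(t)\|_1\le C_Tt^{\sigma-1}$ for $t\le T$. The inequalities of Young and Hölder give
$$
\|K_bu(t)\|_q\le C\int_0^t(t-s)^{\sigma-1}\|b(s)\|_m\|u(s)\|_q\,ds\qquad(m'\le q<\infty), \tag{5}
$$
$$
\|K_bu(t)\|_1\le C_T\int_0^t(t-s)^{\sigma-1}\|b(s)\|_m\|u(s)\|_{m'}\,ds. \tag{6}
$$

**Lemma 2.** Let $a\ge0$, and suppose that $\eta(t)=t^\sigma a(t)$ is bounded and continuous on $[0,T]$ with $\eta(0)=0$. For $\theta\in\{0,\sigma\}$ and $\lambda\ge0$, consider the operator
$$
y\mapsto\int_0^t(t-s)^{\sigma-1}a(s)y(s)\,ds
$$
in the norm $\sup_{0<t\le T}t^\theta e^{-\lambda t}|y(t)|$. Its operator norm is at most $C\sup\eta$, with $C$ independent of $T\le\infty$. If $T<\infty$, the operator norm tends to $0$ as $\lambda\to\infty$.

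*Proof.* The substitution $s=t\tau$ bounds the operator norm by the supremum over $t$ of
$$
\int_0^1e^{-\lambda t(1-\tau)}(1-\tau)^{\sigma-1}\tau^{-2\sigma}\eta(t\tau)\,d\tau .
$$
This gives the first claim. The integral is continuous in $t\in[0,T]$. For each $t$ it decreases to $0$ as $\lambda\to\infty$, and at $t=0$ it is zero. Dini's theorem gives the second claim. ∎

For $q<\infty$, let $U^q$ be the space of bounded continuous maps $[0,T]\to L^q$. Let $V^q$ be the space of continuous maps $u:(0,T]\to L^q$ with
$$
\|u\|_{V^q}=\sup_t t^\sigma\|u(t)\|_q<\infty,\qquad \lim_{t\to0}t^\sigma\|u(t)\|_q=0 .
$$
When $T=\infty$, time intervals are open on the right. When $T<\infty$, we have $U^q\subset V^q$. In that case, cutting off and mollifying shows that restrictions of functions in $\mathcal D=C_c^\infty((0,\infty)\times\mathbb R^n)$ are dense in $V^q$.

If the product of norms in (5) or (6) is locally bounded up to $s=0$, then $K_bu$ is a time convolution of a locally integrable function with a locally bounded one. It is therefore continuous in $L^q$ or $L^1$, respectively. This applies when $b\in V^m$ vanishes near $t=0$, and such $b$ are dense in $V^m$. So (5), (6) and Lemma 2 give the following for all $b\in V^m$ and $m'\le q<\infty$.

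- $K_b$ acts on $U^q$ and on $V^q$ with norm at most $C\|b\|_{V^m}$, uniformly in $T\le\infty$.
- If $T<\infty$, then $K_b$ maps $U^{m'}$ into $U^1$.
- If $T<\infty$, inserting a factor $e^{-\lambda t}$ gives equivalent norms in which $K_b$ is a contraction. Hence, on both $U^q$ and $V^q$,
$$
(1+K_b)^{-1}=\sum_{k\ge0}(-K_b)^k. \tag{7}
$$

**Proposition 3.** Let $T<\infty$, $b\in V^m$, $m'\le q<\infty$ and $u_0\in L^q$. Put $u=(1+K_b)^{-1}Su_0\in U^q$.

- (a) If $u_0\ge0$, then $u\ge0$.
- (b) If $u_0\in L^1\cap L^q$, then $u\in U^1$, $\|u(t)\|_1\le\|u_0\|_1$ and $\int u(t)=\int u_0$.

*Proof.* Extend $Y$ by zero to $t\le0$, and write $\star$ for convolution in $(t,x)$. By (2),
$$
Su_0=Y\star\big(g_{1-\beta}(t)\,u_0(x)\big).
$$
In Steps 1 and 2 we assume that $b\in\mathcal D^n$, and we replace the source $g_{1-\beta}u_0$ by a function $0\le f\in\mathcal D$.

*Step 1: a classical solution.* Let $Z$ be the Banach space of $h\in C^2(\mathbb R^{1+n})$ that vanish outside $\operatorname{supp}b\cup\operatorname{supp}f$, with norm $\max_{|i|\le2}\sup e^{-\lambda t}|\partial_{t,x}^ih|$. Consider on $Z$ the operator
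$$
h\mapsto\nabla\cdot\big(b\,(Y\star h)\big)=(\nabla\cdot b)(Y\star h)+b\cdot(\nabla Y\star h).
$$
Derivatives of the two convolutions on the right can be put on $h$. So this operator has norm at most $C_b\int_0^\infty e^{-\lambda t}\|Y(t)\|_{W^{1,1}}dt$, which is less than $1$ for large $\lambda$. Hence there is $h\in Z$ with
$$
h=f-\nabla\cdot(bv),\qquad v:=Y\star h .
$$
Convolving this equation with $Y$, and then integrating in $x$, gives
$$
(1+K_b)v=Y\star f,\qquad \int v\,dx=J^\beta\!\int f\,dx. \tag{8}
$$

Since $h\in C_c^2$ and $Y\in L^1((0,T)\times\mathbb R^n)$, the function $v$ is $C^2$ with bounded derivatives for $t\le T$. It vanishes for $t\le0$, and it tends to $0$ as $|x|\to\infty$, uniformly for $t\le T$.

The last identity in (2) gives $v+J^\beta Av=J^\beta h$. Applying $\partial_tJ^{1-\beta}$, we obtain the pointwise equation
$$
J^{1-\beta}\partial_tv+Av+b\cdot\nabla v+(\nabla\cdot b)\,v=f. \tag{9}
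$$

*Step 2: $v\ge0$.* Choose $\lambda>0$ with $\lambda^\beta>\|\nabla\cdot b\|_\infty$. If $v$ is negative somewhere in $\{t\le T\}$, then $e^{-\lambda t}v$ attains a negative minimum on that set, at some point $(t,x)$. At this point $\nabla v=0$ and $Av\le0$, and $v(t-s,x)\ge e^{-\lambda s}v(t,x)$ for all $s>0$. Integrating by parts in $s$,
$$
\begin{aligned}
J^{1-\beta}\partial_tv(t,x)&=\frac\beta{\Gamma(1-\beta)}\int_0^\infty\frac{v(t,x)-v(t-s,x)}{s^{1+\beta}}\,ds\\
&\le\frac{\beta\,v(t,x)}{\Gamma(1-\beta)}\int_0^\infty\frac{1-e^{-\lambda s}}{s^{1+\beta}}\,ds=\lambda^\beta v(t,x).
\end{aligned}
$$
Now (9) gives $0\le f\le(\lambda^\beta+\nabla\cdot b)v<0$ at $(t,x)$, a contradiction.

*Step 3: passage to the limit.* Let $b\in V^m$ and $u_0\ge0$. Choose:

- $b_k\in\mathcal D^n$ with $b_k\to b$ in $V^m$;
- $0\le w_k\in C_c^\infty(\mathbb R^n)$ with $w_k\to u_0$ in $L^q$ and $\|w_k\|_1\le\|u_0\|_1\le\infty$;
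- $\zeta_k\in C_c^\infty(0,\infty)$ with $0\le\zeta_k\le1$ and $\zeta_k=1$ on $[1/k,T]$.

Put $f_k=\zeta_k\,g_{1-\beta}\,w_k\in\mathcal D$. Since $\|Y(t)\|_1=g_\beta(t)$ and $J^\beta g_{1-\beta}=1$,
$$
\|(Y\star f_k-Su_0)(t)\|_q\le\|w_k-u_0\|_q+\|u_0\|_q\int_0^{\min(1,\frac1{kt})}g_\beta(1-\tau)g_{1-\beta}(\tau)\,d\tau .
$$
The last integral is at most $1$, and it tends to $0$ uniformly for $t$ bounded away from $0$. Because of the weight $t^\sigma$, it follows that $Y\star f_k\to Su_0$ in $V^q$.

Also $K_{b_k}\to K_b$ in operator norm, and inversion is continuous. Therefore
$$
v_k:=(1+K_{b_k})^{-1}(Y\star f_k)\to u\quad\text{in }V^q .
$$
By Step 2 and (8), $v_k\ge0$ and $\int v_k(t)\le\|u_0\|_1$. This proves (a), and Fatou's lemma gives $\|u(t)\|_1\le\|u_0\|_1$.

For (b), apply this bound to the positive and negative parts of $u_0$. By linearity it holds for $u_0$ itself. Since $1<m'\le q$, interpolation gives $u\in U^{m'}$. Hence $u=Su_0-K_bu\in U^1$. The integral is preserved because $\int P(t)=1$ and $\int\nabla Y(t)=0$. ∎

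## 4. Proof of (A)–(D)

Let $p$ and $X$ be as in (A). We choose a finite $m$ such that
$$
m>\frac n{\alpha-1},\qquad m'\le p,\qquad \|Bv\|_m\le C\|v\|_X. \tag{10}
$$
If $p<\frac n{\gamma-1}$, define $m$ by $\frac nm=\frac np-(\gamma-1)$. The first two conditions then say exactly that $p$ is admissible, and the third is (F1). In this case $\sigma=\frac{n\beta}\alpha(\frac1{p_c}-\frac1p)$.

If $p\ge\frac n{\gamma-1}$, take any $m$ satisfying the first two conditions. The exponent $r$ in (F1) then lies in $(1,p)$, so $X=L^1\cap L^p\subset L^r$.

### Proof of (A)

By (5), (6), (10) and bilinearity,
$$
\|(K_{Bv}v-K_{Bw}w)(t)\|_X\le C_T\int_0^t(t-s)^{\sigma-1}\big(\|v\|_X+\|w\|_X\big)\|v-w\|_X\,ds. \tag{11}
$$
By Lemma 2, solutions are unique in $C([0,T];X)$. When $X=L^p$, the same lemma gives uniqueness in the larger space $V^p$.

For $R>\|\rho_0\|_X$, let $\pi(v)=v\min(1,R/\|v\|_X)$. This map is $2$-Lipschitz on $X$ and bounded by $R$. By (11) and Lemma 2,
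$$
v\mapsto S\rho_0-K_{B\pi(v)}\pi(v)
$$
is a contraction of $C([0,T];X)$ in an equivalent norm, for *every* finite $T$. So it has a fixed point $v_R\in C([0,\infty);X)$. This function solves (1) up to the first time $T_R\in(0,\infty]$ at which its norm reaches $R$.

By uniqueness these solutions fit together into a solution $\rho$ on $[0,T_b)$, where $T_b=\sup_RT_R$. If $T_b<\infty$, then $T_R<T_{2R}\le T_b$ and $\|\rho(T_R)\|_X=R$ for every $R$. So $\|\rho(t)\|_X$ is unbounded as $t\uparrow T_b$, and no solution continuous in $X$ reaches $T_b$. ∎

### Proof of (B)

Again let $\frac nm=\frac np-(\gamma-1)$. The hypothesis $p\ge\frac n{n-\alpha+1}$ says that $m'\le p_c$, so $p$ is admissible. We work with $T=\infty$.

Let $\frac1{r'}=\frac1{p_c}-\frac1p$, so that $n/r'=\alpha\sigma/\beta<\alpha$. By (3), $\|Y(t)\|_r=Ct^{\beta-\sigma-1}$, and then (2) gives $\|P(t)\|_r\le Ct^{-\sigma}$. By Young's inequality,
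$$
t^\sigma\|S\rho_0(t)\|_p\le C_0\|\rho_0\|_{p_c}.
$$
Moreover $S\rho_0\in V^p$. This is clear for $\rho_0\in L^{p_c}\cap L^p$, and it follows in general by density.

Choose $C_1$ so that $K_{Bv}$ has norm at most $C_1\|v\|_{V^p}$ on both $V^p$ and $U^{p_c}$. Put $\delta=1/(8C_0C_1)$. If $\|\rho_0\|_{p_c}\le\delta$, then $v\mapsto S\rho_0-K_{Bv}v$ maps the closed ball of radius $1/(4C_1)$ in $V^p$ into itself, with Lipschitz constant at most $1/2$. Its fixed point satisfies
$$
\rho=\sum_{k\ge0}(-K_{B\rho})^kS\rho_0,\qquad \|K_{B\rho}\|\le\tfrac14 .
$$
The series also converges in $U^{p_c}$, and its sum has norm at most $\frac43\|\rho_0\|_{p_c}$ there. This proves existence.

For uniqueness, define $\tilde p\in(p_c,p)$ by $\frac2{\tilde p}=\frac1{p_c}+\frac1p$. It is admissible, because
$$
\frac{2n}{\tilde p}\le(\alpha+\gamma-2)+(n-\alpha+1)=n+\gamma-1 .
$$
The time exponent attached to $\tilde p$ is $\sigma/2$. Let $v\in X_T$ be a solution. By interpolation,
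$$
t^{\sigma/2}\|w(t)\|_{\tilde p}\le\|w(t)\|_{p_c}^{1/2}\,\big(t^\sigma\|w(t)\|_p\big)^{1/2}.
$$
As $t\to0$, the first factor tends to $0$ for $w=v-S\rho_0$, and the second tends to $0$ for $w=S\rho_0$. In each case the other factor is bounded. So $v$ lies in the space $V^{\tilde p}$ with weight $t^{\sigma/2}$, where uniqueness was proved after (11). ∎

### Proof of (C)

On each compact interval of existence, $b=B\rho\in V^m$ and $\rho=(1+K_b)^{-1}S\rho_0$. Apply Proposition 3, with $q=p$ in case (A) and $q=p_c$ in case (B). ∎

### Proof of (D)

Let $T<T_b$ and $b=B\rho$. Since $\rho_0\in W\subset L^1\cap L^\infty$, the series (7) for $\rho$ converges in $U^q$ for every finite $q\ge p$. Together with (C), this gives $\rho\in U^q$ for all $1\le q<\infty$. Take $q>\frac n{\gamma-1}$. The kernel of $B$ lies in $L^{q'}+L^\infty$, so $b$ is bounded.

Combining (3) with $(1+|x|)^{n+\alpha}\le C(1+|y|)^{n+\alpha}+C|x-y|^{n+\alpha}$ gives
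$$
\|\nabla^jY(t)*v\|_W\le C\|\nabla^jY(t)\|_1\big(\|v\|_W+t^\beta\|v\|_1\big)\le C_T\|\nabla^jY(t)\|_1\|v\|_W .
$$
The case $j=0$, with $P=J^{1-\beta}Y$, shows that $S\rho_0$ is bounded in $W$ on $[0,T]$. The case $j=1$ gives
$$
\|K_bu(t)\|_W\le C_T\|b\|_\infty\int_0^t(t-s)^{\sigma-1}\|u(s)\|_W\,ds .
$$
By Lemma 2, the same series converges in $W$, uniformly on $[0,T]$.

Conversely, a solution in $L^\infty(0,T;W)$ is bounded in $X$. By (1) and the continuity of time convolutions noted in Section 3, it lies in $C([0,T];X)$. The remaining claims follow from (A) and $\|\cdot\|_X\le C\|\cdot\|_W$. ∎

## 5. Proof of (E)

By (C), $\rho\ge0$ and $\int\rho(t)=M$. By (10), $F=\rho\,B\rho$ is continuous in $L^1$.

Take the Fourier transform of (1) and apply $1+|\xi|^\alpha J^\beta$. By (2), the result is $\widehat\rho=\widehat\rho_0-J^\beta(|\xi|^\alpha\widehat\rho+i\xi\cdot\widehat F)$. Hence, whenever $\psi$ is a constant plus a Schwartz function,
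$$
\int\rho\,\psi=\int\rho_0\,\psi+J^\beta\!\int(-\rho\,A\psi+F\cdot\nabla\psi). \tag{12}
$$

**The test function.** Fix a smooth $\phi$ on $[0,\infty)$ with
$$
\phi(0)=\phi'(0)=0,\qquad 0\le\phi''\le2,\qquad \phi''=2\text{ on }[0,1],\qquad \phi''=0\text{ on }[2,\infty).
$$
Then $\varphi(x)=\phi(|x|)$ equals $|x|^2$ in the unit ball and is at least $1$ outside it. It satisfies $\varphi\le4|x|$, $|\nabla\varphi|\le4$ and $0\le\nabla^2\varphi\le2\,\mathrm{Id}$. By (F3), $\Lambda=\sup(-A\varphi)$ is finite and positive. If $\alpha=2$, then $\Lambda=2n$.

For $R>0$ put
$$
\varphi_R(x)=\varphi(x/R),\qquad \omega(t)=\int\rho(t)\,\varphi_R .
$$
Note that $\omega(0)\le4I_1/R<\infty$.

Apply (12) to $\psi=(1-e^{-\varepsilon\varphi_R})/\varepsilon$, which is a constant plus a Schwartz function. As $\varepsilon\downarrow0$, this function increases to $\varphi_R$, and its first and second derivatives converge pointwise and boundedly. By (F3), so does $A\psi$. Monotone and dominated convergence give
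$$
\omega=\omega(0)+J^\beta H,\qquad H=\int(-\rho\,A\varphi_R+F\cdot\nabla\varphi_R).
$$
Since $H$ is continuous, $\omega$ is finite and continuous.

**The inequality.** Symmetrizing the double integral, which converges absolutely by (F1), gives
$$
\int F\cdot\nabla\varphi_R=-\frac\kappa2\iint\frac{(\nabla\varphi_R(x)-\nabla\varphi_R(y))\cdot(x-y)}{|x-y|^{n-\gamma+2}}\,\rho(x)\rho(y)\,dx\,dy .
$$
The fraction is nonnegative by convexity. For $|x|,|y|\le R$ it equals $2R^{-2}|x-y|^{\gamma-n}\ge2R^{-2}(2R)^{\gamma-n}$. The mass in $\{|x|\le R\}$ is at least $M-\omega$, because $\varphi_R\ge1$ outside this ball. Therefore
$$
H\le\Phi(\omega),\qquad \Phi(z):=R^{-\alpha}\Big[\Lambda M-\kappa\,2^{\gamma-n}R^{-d}(M-z)_+^2\Big]. \tag{13}
$$
The function $\Phi$ is continuous and nondecreasing.

Suppose that $\Phi(\omega(0))=-c<0$ for some $R$. If $t_1$ were the first zero of $\Phi(\omega(t))$, then $H\le0$ on $[0,t_1]$. This would give $\omega(t_1)\le\omega(0)$ and $\Phi(\omega(t_1))\le-c$, a contradiction. So $H<0$ on $[0,T_b)$. It follows that $\omega\le\omega(0)$, and hence $H\le-c$. Thus
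$$
0\le\omega(t)\le\omega(0)-\frac{c\,t^\beta}{\Gamma(1+\beta)}\qquad(t<T_b),
$$
which forces $T_b\le\big(\Gamma(1+\beta)\,\omega(0)/c\big)^{1/\beta}<\infty$.

**The choice of $R$.** In case (i), $d=0$ and $\Lambda=2n$. As $R\to\infty$ we have $\omega(0)\to0$, so the bracket in (13) at $z=\omega(0)$ tends to $2nM-\kappa M^2<0$. Any large $R$ works.

In cases (ii) and (iii), put
$$
M^*=\frac{2^{n-\gamma+3}\,8^d\,\Lambda}\kappa,\qquad \ell=\frac{I_1}M,\qquad R=8\ell .
$$
Jensen's inequality gives $\ell^\nu\le I_\nu/M$. So (ii) implies $\ell<1$ and $M>M^*$, while (iii) implies $\ell^d\le M/M^*$. In both cases $M\ge M^*\ell^d$. Since $\omega(0)\le M/2$,
$$
\kappa\,2^{\gamma-n}R^{-d}\big(M-\omega(0)\big)^2\ge\frac{2\Lambda M^2}{M^*\ell^d}\ge2\Lambda M .
$$
Hence $\Phi(\omega(0))<0$. This completes the proof of the Theorem. ∎
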